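\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),noitemsep}

\newcommand{\up}{\mathsf{Up}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\vari}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\title[Strictly $n$-Generated Heyting Algebras by Pigeonhole]{Strictly $n$-Generated Heyting Algebras\\ by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C05, 06D20, 08B99.}

\begin{document}

\begin{abstract}
Hyttinen and Quadrellaro, and independently Martins and Moraschini, showed that a variety of Heyting algebras can have all its $n$-generated members finite and still have an infinite $(n+1)$-generated member. We give a short, self-contained proof for every $n<\omega$, using the varieties of Hyttinen and Quadrellaro. Its main step is one pigeonhole inequality, and it needs neither Esakia duality nor the colouring theorem.
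\end{abstract}

\maketitle

\section{Introduction}

Heyting algebras are the bounded distributive lattices equipped with an operation $\to$ such that $a\to b$ is the largest $c$ with $a\land c\leq b$. Their varieties correspond to the extensions of intuitionistic propositional logic. The $n$-generated members of a variety are all finite exactly when the corresponding logic has finitely many formulas in $n$ variables up to equivalence.

G.~Bezhanishvili and Grigolia \cite[Prob.~2.4]{BG} asked whether finiteness of the free algebra on two generators forces a variety of Heyting algebras to be locally finite. Benjamins \cite{Ben} proved that it does in width 2. In general no fixed number of generators is enough: for every $n<\omega$, Hyttinen and Quadrellaro \cite[Thm.~19]{HQ} found a variety $\vari_n$ whose $n$-generated members are finite and which has an infinite $(n+1)$-generated member. Martins and Moraschini \cite{MM} independently found such varieties for $n\geq 2$, from a more elaborate family of spaces. Both proofs go through Esakia duality and the description of finitely generated algebras by colourings \cite[Thm.~3.1.5]{NB}.

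In this article we prove the theorem of \cite{HQ}, for the same varieties $\vari_n$, directly from the definitions. The poset we use is theirs, and so is the observation that two indistinguishable points on one level make the later levels collapse \cite[Lemma~12]{HQ}. The difficult step is to show that $n$ generators always leave two such points. In \cite[Lemmas~10--11]{HQ} this is done by adding the generators one at a time and bounding the number of types, with cases according to the shape of each generator. We treat all generators at once and count instead the points which see every type from the earlier levels. The shape of the generators is irrelevant for these points, and the count takes a few lines (Lemma~\ref{count}). It applies to every level, so it also gives an explicit bound on the size of the $n$-generated subalgebras. The remaining tools are standard; we credit and prove them where they occur.

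We fix some notation. For a subset $Y$ of a poset $P$, we denote by $Y^\uparrow$ and $Y^\downarrow$ its upward and downward closure and by $Y^c$ its complement, and we omit the braces around singletons. The upsets of $P$ form a Heyting algebra $\up(P)$, with intersection, union and
\[ U\to V=((U\setminus V)^\downarrow)^c. \]
As usual $\neg U=U\to\emptyset$. The subalgebra generated by $G$ is $\langle G\rangle$, and an algebra is \emph{$n$-generated} if it has a generating set with at most $n$ elements.

\section{Colours and Types}

\begin{definition}
Let $P$ be a poset and $G\subseteq\up(P)$. The \emph{colour} and the \emph{type} of a point $x\in P$ over $G$ are, respectively, the sets
\[ \col(x)=\{g\in G\mid x\in g\}\qquad\text{and}\qquad\{U\in\langle G\rangle\mid x\in U\}. \]
We write $x\sim y$ if $x$ and $y$ have the same type.
\end{definition}

Each member of $\langle G\rangle$ is a union of $\sim$-classes, so if there are at most $m$ types then $|\langle G\rangle|\leq 2^m$. We need only one other fact about types. It is a form of the $\alpha$- and $\beta$-reductions going back to de Jongh and Troelstra \cite{JT}; see also \cite[Lemma~3.1.6]{NB}.

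\begin{lemma}\label{merge}
Suppose that $\col(x)=\col(y)$, that every $z>x$ has the type of some point of $y^\uparrow$, and that every $z>y$ has the type of some point of $x^\uparrow$. Then $x\sim y$.
\end{lemma}

\begin{proof}
Let $B$ consist of the members of $\langle G\rangle$ containing both or neither of $x,y$. It contains $\emptyset$, $P$ and the members of $G$, and is closed under $\cap$ and $\cup$. Let $U,V\in B$ and $x\notin U\to V$, so that some $z\geq x$ lies in $U\setminus V$. If $z=x$, then $y\in U\setminus V$. If $z>x$, then some $z'\geq y$ has the type of $z$ and thus lies in $U\setminus V$. In both cases $y\notin U\to V$. By symmetry $U\to V\in B$, and hence $B=\langle G\rangle$.
\end{proof}

\section{Counting Types}

From now on we fix $n<\omega$ and put $N=2^n$. The following poset comes from \cite[Def.~7]{HQ}.

\begin{definition}
The poset $P_n$ has points $x_i^l$ for $i<\omega$ and $0\leq l\leq N$. Its $i$-th \emph{level} is $L_i=\{x_i^0,\dots,x_i^N\}$, and $T_i=\bigcup_{j<i}L_j$. The points of $L_0$ are maximal, and the points strictly above $x_{i+1}^l$ are those of
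\[ T_{i+1}\setminus\{x_i^{l+1}\}\quad\text{if } l<N,\qquad\qquad T_{i+1}\quad\text{if } l=N. \]
We let $H_n=\up(P_n)$.
\end{definition}

This order is transitive because every point of $L_{i+2}$ is below all of $T_{i+1}$. For the same reason, an upset which omits a point of $L_i$ is contained in $T_{i+2}$. Thus all upsets other than $P_n$ are finite.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\foreach \i in {0,...,3}{
  \node at (-1,-\i) {$L_{\i}$};
  \foreach \l in {0,1,2}{\fill (1.5*\l,-\i) circle (2pt);}
}
\foreach \i in {0,1,2}{
  \foreach \l/\m in {0/0,0/2,1/0,1/1,2/0,2/1,2/2}{\draw (1.5*\l,-\i-1) -- (1.5*\m,-\i);}
}
\foreach \l in {0,1,2}{
  \node at (1.5*\l,0.45) {$x_0^{\l}$};
  \node at (1.5*\l,-3.4) {$\vdots$};
}
\end{tikzpicture}
\caption{The first four levels of $P_1$}
\end{figure}

\begin{remark}
The Esakia space in \cite{HQ} is $P_n$ with an added least point, and its clopen upsets are the finite upsets of $P_n$ and the whole space. So our $H_n$ is isomorphic to the algebra called $H_n$ there.
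\end{remark}

\begin{proposition}\label{generated}
The algebra $H_n$ is infinite and $(n+1)$-generated.
\end{proposition}

\begin{proof}
It is infinite because distinct points have distinct principal upsets. Let $g_n=\{x_0^l\mid l<N\}$. For $j<n$, let $g_j$ consist of the $x_0^l\in g_n$ such that the $j$-th binary digit of $l$ is $1$. Put $A=\langle\{g_0,\dots,g_n\}\rangle$. Since proper upsets are finite, it suffices to show that $x^\uparrow\in A$ for all $x\in L_i$, which we do by induction on $i$. We use the identity behind the de Jongh formulas (see \cite[Ch.~3]{NB}),
\[ (x^\downarrow)^c=x^\uparrow\to(x^\uparrow\setminus\{x\}). \]
For $x\in T_{i+1}$, the set $x^\uparrow\setminus\{x\}$ is a finite union of principal upsets of points of $T_i$. So, by the induction hypothesis, $x^\uparrow\in A$ implies $(x^\downarrow)^c\in A$.

First let $l<N$. If $i=0$, then $(x_0^l)^\uparrow=\{x_0^l\}$ is obtained by intersecting $g_n$ with either $g_j$ or $\neg g_j$ for each $j<n$, according to the digits of $l$. If $i>0$, then $(x_i^l)^\uparrow=((x_{i-1}^{l+1})^\downarrow)^c\in A$. Finally, $x_i^0$ is above every point of the later levels, and therefore
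\[ (x_i^N)^\uparrow=T_i\cup\{x_i^N\}=\bigcap_{l<N}((x_i^l)^\downarrow)^c\in A.\qedhere \]
\end{proof}

For the rest of this section, colours and types are taken over a fixed set $G\subseteq H_n$ with $|G|\leq n$.

\begin{definition}
Let $G_i=\{g\in G\mid T_i\subseteq g\}$, so that $G=G_0\supseteq G_1\supseteq\cdots$. A point $x\in L_i$ is \emph{full} if every point of $T_i$ has the type of some point of $x^\uparrow$. We write $F_i$ for the set of full points of $L_i$.
\end{definition}

\begin{lemma}\label{full}
For every $i<\omega$ the following hold.
\begin{enumerate}
\item The point $x_i^N$ is full. If $l<N$ and $x_i^{l+1}$ has the type of another point of $L_i$, then $x_{i+1}^l$ is full.
\item If $x\in F_i$, then $G_{i+1}\subseteq\col(x)\subseteq G_i$.
\item Points of $F_i$ with the same colour have the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The point $x_i^N$ is below all of $T_i$, and $x_{i+1}^l$ is below all of $T_{i+1}$ except $x_i^{l+1}$.

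(ii) The first inclusion holds because $x\in T_{i+1}$. If $x\in g\in G$, then $g$ contains $x^\uparrow$ and is a union of $\sim$-classes, so $T_i\subseteq g$ by fullness.

(iii) Everything strictly above a point of $L_i$ lies in $T_i$, so Lemma~\ref{merge} applies.
\end{proof}

\begin{lemma}\label{count}
For every $i<\omega$ we have $|F_i|>2^{|G_i|}$. In particular $|F_i|\geq 2$.
\end{lemma}

\begin{proof}
All $2^n+1$ points of $L_0$ are full. Assume the claim for $i$. By Lemma~\ref{full}(ii), at most $2^{|G_i|-|G_{i+1}|}$ colours occur in $F_i$. So some set $C\subseteq F_i$ of points of a single colour has $|C|>2^{|G_{i+1}|}\geq 1$. By Lemma~\ref{full}(iii), each point of $C$ has the type of another point of $C$. By Lemma~\ref{full}(i), the injection given by $x_i^{l+1}\mapsto x_{i+1}^l$ and $x_i^0\mapsto x_{i+1}^N$ then sends $C$ into $F_{i+1}$.
\end{proof}

\begin{lemma}\label{collapse}
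If $G_i=G_{i+N+1}$, then all points of $L_{i+N}$ have colour $G_i$ and the same type.
\end{lemma}

\begin{proof}
Let $i\leq j\leq i+N$. By Lemma~\ref{full}(ii) and (iii), the points of $F_j$ have colour $G_i$ and the same type. There are at least two of them, so by Lemma~\ref{full}(i), if $x_j^{l+1}$ is full then so is $x_{j+1}^l$. For any $l\leq N$, we start from the full point $x_{i+l}^N$ and apply this $N-l$ times to see that $x_{i+N}^l$ is full. Hence $L_{i+N}=F_{i+N}$.
\end{proof}

\begin{proposition}\label{bound}
There are at most $M_n:=(n+1)(N+1)(N+2)$ types over $G$. Thus $|\langle G\rangle|\leq 2^{M_n}$.
\end{proposition}

\begin{proof}
Suppose that $G_i=G_{i+N+2}$ and put $j=i+N$. By Lemma~\ref{collapse}, each of $L_j$ and $L_{j+1}$ has a single type, and both have colour $G_i$. Consider $x=x_{j+1}^N$ and $y=x_j^N$. Every point above $y$ is above $x$. Every point strictly above $x$ either lies in $T_j\subseteq y^\uparrow$, or lies in $L_j$ and has the type of $y$. So $x\sim y$ by Lemma~\ref{merge}, and no type occurs for the first time on $L_{i+N+1}$.

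The sequence $G_0\supseteq G_1\supseteq\cdots$ decreases at most $n$ times, so $G_i\neq G_{i+N+2}$ for at most $n(N+2)$ values of $i$. Including $L_0,\dots,L_N$, there are thus at most $(n+1)(N+2)$ levels on which a type occurs for the first time. Each has $N+1$ points.
\end{proof}

\section{Strictly $n$-Generated Heyting Algebras}

We follow the terminology of \cite{HQ}.

\begin{definition}
An infinite algebra is \emph{strictly $(n+1)$-generated} if it is $(n+1)$-generated and its $n$-generated subalgebras are finite. A variety is \emph{$n$-finite} if its $n$-generated members are finite, and \emph{regularly $n$-finite} if in addition they fall into finitely many isomorphism classes.
\end{definition}

\begin{notation}
We write $\Var(H)$ for the class of algebras satisfying all identities true in $H$, and we put $\vari_n=\Var(H_n)$. Two terms $s,t$ are \emph{$H$-equivalent} if $H$ satisfies the identity $s=t$.
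\end{notation}

The next lemma is the classical argument behind Mal'cev's criterion for local finiteness (see \cite{GB}), applied to a fixed number of generators.

\begin{lemma}\label{variety}
Let $H$ be a Heyting algebra whose $n$-generated subalgebras have at most $m<\omega$ elements. Then there are finitely many terms in $v_0,\dots,v_{n-1}$ up to $H$-equivalence, and $\Var(H)$ is regularly $n$-finite.
\end{lemma}

\begin{proof}
Each $n$-tuple from $H$ generates an algebra of size at most $m$ with $n$ distinguished elements. There are finitely many such structures up to isomorphism, so we can choose tuples $\vec a_1,\dots,\vec a_r$ representing all those that occur. Two terms in $v_0,\dots,v_{n-1}$ are $H$-equivalent as soon as they agree on $\vec a_1,\dots,\vec a_r$, so there are at most $m^r$ equivalence classes. Equivalent terms agree throughout $\Var(H)$. Hence its $n$-generated members have at most $m^r$ elements, and there are finitely many such algebras up to isomorphism.
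\end{proof}

\begin{theorem}[{\cite[Prop.~18, Thm.~19]{HQ}}]\label{main}
Let $n<\omega$. Then $H_n$ is strictly $(n+1)$-generated, and $\vari_n$ is regularly $n$-finite and fails to be $(n+1)$-finite.
\end{theorem}

\begin{proof}
By Proposition~\ref{generated}, $H_n$ is an infinite $(n+1)$-generated member of $\vari_n$. By Proposition~\ref{bound}, its $n$-generated subalgebras have at most $2^{M_n}$ elements, so Lemma~\ref{variety} applies.
\end{proof}

The case $n=2$ gives the negative answer to \cite[Prob.~2.4]{BG}. We also recover \cite[Cor.~21]{HQ}, without using the compactness theorem.

\begin{corollary}
For each $n<\omega$, some finitely axiomatisable variety of Heyting algebras is regularly $n$-finite without being $(n+1)$-finite.
\end{corollary}

\begin{proof}
By Proposition~\ref{bound} and Lemma~\ref{variety}, there is a finite set $S$ of terms in $v_0,\dots,v_{n-1}$ which meets every $H_n$-equivalence class of such terms. We may assume that $S$ contains $0$, $1$ and these variables. For all $s,t\in S$ and $\odot\in\{\land,\lor,\to\}$, choose an identity $s\odot t=u$ with $u\in S$ which holds in $H_n$. These finitely many identities, together with the axioms of Heyting algebras, define a variety containing $H_n$. In any of its members, the values of the terms of $S$ at an $n$-tuple form a subalgebra containing that tuple. So its $n$-generated members have at most $|S|$ elements.
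\end{proof}

\end{document}
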